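\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DC}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{A Short Proof of the Constructive Freiman Theorem:\\
Covering, Doubling and Lattice Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randolph and W\k{e}grzycki showed that Freiman's Theorem can be made
constructive: given a set $A$ of $n$ integers with $|A+A|\le\DC n$, one can
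find in time $\tilde O_\DC(n)$ a generalized arithmetic progression of
dimension $O_\DC(1)$ and volume $O_\DC(n)$ that contains $A$. Their algorithm
implements Ruzsa's Fourier-analytic proof.

We give a short, direct proof of their theorem. It does not assume Freiman's
Theorem, and it uses no Freiman isomorphisms, modeling lemma, Fourier
coefficients or Bohr sets. Repeatedly doubling an element of $A-A$ produces
the binary expansion of a real vector. Either these vectors form a finite
group modulo $1$, or one coordinate can be discarded. The resulting
progression has dimension at most $\DC^5+1$ and volume $2^{O(\DC^{15})}n$.

We also give short derivations of the two theorems on Integer Programming and
Subset Sum that Randolph and W\k{e}grzycki state in their introduction.
\end{abstract}

\section{Introduction}

A finite set $A$ in an abelian group has \emph{doubling at most $\DC$} if
\[
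   |A+A|\le\DC\,|A|,\qquad\text{where } A+A=\{a+b: a,b\in A\}.
\]
For integer sets, this condition has two classical consequences:
\begin{itemize}
 \item the difference set $S=A-A$ is almost closed under addition, in the
       sense that $O_\DC(1)$ translates of $S$ cover $S+S$; and
 \item $A$ lies in a generalized arithmetic progression (GAP) of dimension
       $O_\DC(1)$ and volume $O_\DC(|A|)$.
\end{itemize}
The first follows from the Pl\"unnecke--Ruzsa inequality in a few lines. The
second is Freiman's Theorem, whose usual proof passes through harmonic
analysis on a finite cyclic group. In this paper we go directly from the first
statement to the second. Each step of the argument can be carried out in
near-linear time.

\subsection{Related Work}

\subparagraph*{Freiman's Theorem.}
The standard proof of Freiman's Theorem~\cite{Fre73} is due to
Ruzsa~\cite{Ruz94}; see~\cite[Chapter~7]{Zha23} for an exposition. It models a
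large part of $A$ in a cyclic group, finds a Bohr set by Bogolyubov's lemma,
and finds a GAP in the Bohr set by Minkowski's second theorem. It then
transfers this GAP to the integers and enlarges it to cover $A$.
Chang~\cite{Cha02} refined the method to obtain dimension $\DC^{O(1)}$ and
volume $2^{\DC^{O(1)}}|A|$, with better exponents than ours. For later
quantitative work, see~\cite{San12,Rag25}. A recent preprint~\cite{QS26} gives
an elementary, finitary proof of the much more general structure theorem of
Breuillard, Green and Tao for approximate groups.

\subparagraph*{Constructive Versions.}
Randolph and W\k{e}grzycki~\cite[Theorem~3.2]{RW24} turned each stage of
Ruzsa's proof into a near-linear time procedure, using randomness in the
modeling stage. Jin and Mao~\cite[Lemma~5.3]{JM26} give a deterministic
version whose output is also $2$-proper. Chen, Mao and
Zhang~\cite[Lemma~G.5]{CMZ26} give a deterministic version, again through a
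cyclic model and a Bohr set, that runs in time near-linear in the largest
input. Closest to us in purpose is the ``Poor Man's Freiman's Theorem'' of
Fischer, Polak and Schmidt~\cite[Theorem~1.6]{FPS26}. It has a simple
combinatorial proof, but its conclusion is weaker: the dimension is
$(\DC\log|A|)^{O(1)}$, which grows with $|A|$.

\subparagraph*{Origins of the Techniques.}
Our first step is Ruzsa's covering argument~\cite{Ruz99}, and our last step is
the standard way to enclose the lattice points of a convex body in a GAP
(cf.~\cite[Section~3.5]{TV06}). The two steps in between,
Lemmas~\ref{lem:drop} and~\ref{lem:lattice}, are new as far as we know, but
they have classical relatives. Making an almost additive map additive by
repeated doubling is an idea of Hyers~\cite{Hye41}, and a similar
linearization appears in the theory of Meyer sets~\cite{Lag99}. The plan of
finding a copy of $\Z^d$ with a small quotient, starting from a finite
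covering, parallels the structure theory of compactly generated locally
compact abelian groups~\cite[Section~2.4]{Rud62}.

\subsection{Our Results}

\subparagraph*{Contribution 1: \emph{A Direct Proof of the Constructive
Freiman Theorem.}}
Our main result is a new proof of \cite[Theorem~3.2]{RW24}, which we state
with explicit bounds as Theorem~\ref{thm:main}. Two elementary lemmas replace
the modeling lemma, Bogolyubov's lemma, the Bohr set and the transfer back to
$\Z$. Lattice basis reduction takes the place of Minkowski's second theorem.
The only result we import from additive combinatorics is the
Pl\"unnecke--Ruzsa inequality.

The simpler argument also gives better bounds. The dimension and volume
recorded in \cite[Appendix~A]{RW24} are $2^{\DC^{O(1)}}$ and
$2^{2^{\DC^{O(1)}}}n$; ours are $\DC^5+1$ and $2^{O(\DC^{15})}n$. The algorithm
starts by computing two sumsets with a known convolution routine. That routine
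matters only for speed: with brute force in its place, the algorithm is
deterministic and takes time $O_\DC(n^2\log n)$.

\subparagraph*{Contribution 2: \emph{Integer Programming and Subset Sum.}}
We also recover Theorems~1.1 and~1.2 of \cite{RW24}. The problems are defined
in Sections~\ref{sec:ilp} and~\ref{sec:ss}.

\begin{theorem}\label{thm:ilp}
$\DC$-Binary ILP Feasibility has an algorithm that takes time
$n^{\DC^5+O(1)}\poly(|\mathcal I|)$ on an instance $\mathcal I$ with $n$
variables.
\end{theorem}

The original proof invokes Freiman's Theorem. We observe that the covering
step alone is enough.

\begin{theorem}\label{thm:ss}
There is an $O_\DC(\poly(n))$-time algorithm for $\DC$-Subset Sum if and only
if there is a $\Delta^{O(m)}\cdot O_m(\poly(|\mathcal I|))$-time algorithm for
Hyperplane-Constrained Binary ILP Feasibility.
\end{theorem}

Here we keep the plan of \cite{RW24} and shorten its execution. Both
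reductions are deterministic.

\subsection{Organization}

Section~\ref{sec:prelims} fixes notation and states the four standard facts we
use. Section~\ref{sec:freiman} contains the whole proof of the main theorem.
Sections~\ref{sec:ilp} and~\ref{sec:ss} prove Theorems~\ref{thm:ilp}
and~\ref{thm:ss}.

\section{Preliminaries}\label{sec:prelims}

\noindent\textbf{RAM Model.}
As in \cite{RW24}, we work on a word RAM whose words hold the input integers,
with unit-cost arithmetic. A subscript, as in $O_\DC$, means that the implied
constant is a computable function of that parameter, and $\tilde O$ hides
polylogarithmic factors.

\medskip\noindent\textbf{Sets and Vectors.}
Let $[n]=\{1,\dots,n\}$. For a set $S$ and a positive integer $h$, the set of
sums of $h$ elements of $S$, with repetition allowed, is $hS$. We write
$\norm{v}$ for the maximum norm, $\norm{v}_2$ for the Euclidean norm and
$\ip{u}{v}$ for the dot product. For $x\in\Z^d$, put
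\[
   B_k(x)=\{\ip{c}{x} : c\in\Z^d,\ \norm{c}\le k\}.
\]

\noindent\textbf{Additive Combinatorics.}
A \emph{GAP} of \emph{dimension} $D$ and \emph{volume} $L_1\cdots L_D$ is a
set
\[
   P=\{\ell_1y_1+\dots+\ell_Dy_D : \ell_i\in[L_i]\text{ for all }i\}
\]
with $y_i\in\Z$. To compute $P$ means to output the numbers $y_i$ and $L_i$.
This is the output format of \cite[Theorem~3.2]{RW24}.

\begin{fact}[Pl\"unnecke--Ruzsa; see \cite{Pet12} for a short proof]
\label{fact:pr}
If a finite subset $A$ of an abelian group has doubling at most $\DC$, then
$|hA-h'A|\le\DC^{h+h'}|A|$ for all positive integers $h,h'$.
\end{fact}

\begin{fact}[Sumset Computation {\cite[Theorems~1 and~2]{BFN22}}]
\label{fact:sumset}
Let $Y,Z$ be sets of integers of magnitude at most $U$, and let $t=|Y+Z|$.
Then $Y+Z$ can be computed deterministically in time $O(t\polylog U)$. It can
also be computed by a Las Vegas algorithm that stops within time
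$O(t\log^2(t/\eta))$ with probability at least $1-\eta$.
\end{fact}

\noindent\textbf{Lattices and Fractions.}
A \emph{lattice} $\Lambda$ is the integer span of a basis of $\R^d$, and
$\det\Lambda$ is the absolute value of the determinant of that basis. If
$\Lambda$ contains $\Z^d$ with index $N$, then $\det\Lambda=1/N$.

\begin{fact}[Basis Reduction {\cite[Propositions~1.6 and~1.26]{LLL82}}]
\label{fact:lll}
From a rational basis of a lattice $\Lambda\subseteq\R^d$, one can compute in
deterministic polynomial time a basis $b_1,\dots,b_d$ of $\Lambda$ with
$\prod_i\norm{b_i}_2\le 2^{d(d-1)/4}\det\Lambda$.
\end{fact}

\begin{fact}[Continued Fractions; see {\cite[Section~6.1]{Sch86}}]
\label{fact:cf}
Given a rational $\alpha$ and a positive integer $M$, at most one fraction
with denominator at most $M$ lies at distance less than $1/(2M^2)$ from
$\alpha$. If it exists, the Euclidean algorithm finds it with a number of
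arithmetic operations linear in the bit length of $\alpha$.
\end{fact}

\section{Freiman's Theorem by Repeated Doubling}\label{sec:freiman}

\begin{theorem}[Constructive Freiman Theorem, cf.\ {\cite[Theorem~3.2]{RW24}}]
\label{thm:main}
Given a set $A$ of $n$ integers with $|A+A|\le\DC n$, one can compute a GAP
$P\supseteq A$ of dimension at most $\DC^5+1$ and volume at most
$2^{O(\DC^{15})}n$. The output is always correct, and for every constant
$\gamma>0$ the running time is $O_\DC(n\log^2n)$ with probability at least
$1-n^{-\gamma}$. Alternatively, $P$ can be computed deterministically in time
$O_\DC(n\polylog U)$, where $U=2+\max_{a\in A}|a|$.
\end{theorem}

The algorithm maintains a single object.

\begin{definition}[Frame and Return]
A \emph{frame of dimension $d$} is a triple $(S,x,k)$, where $S\subseteq\Z$ is
finite, $0\in S=-S$, $x\in\Z^d$, $k$ is a positive integer, and
\[
   S+S\subseteq S+B_k(x).
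\]
A \emph{return} of the frame is a vector $c\in\Z^d$ with $\ip{c}{x}\in S$ and
$6k\le\norm{c}\le27k$.
\end{definition}

By induction on $h$, every frame satisfies
\begin{equation}\label{eq:iterate}
   hS\subseteq S+B_{(h-1)k}(x).
\end{equation}

For an example, let $S=\{-L,\dots,L\}$ with $L\ge6$, and let $k=1$. The frame
with $x=(L,L-1)$ has a redundant coordinate, which is detected by the return
$(6,-6)$. The frame with $x=(L)$ has no return. In that frame $s\in S$ has the
real coordinate $s/L$, and these coordinates lie in the lattice $\frac1L\Z$.
The proof shows that the general case behaves in the same way:
\begin{itemize}
 \item \emph{Step 1}: Greedy covering makes $A-A$ into a frame of dimension at
       most $\DC^5$.
 \item \emph{Step 2}: If the frame has a return, we enlarge $S$ slightly and
       lower the dimension by one.
 \item \emph{Step 3}: If it has none, repeated doubling lifts $S$ to a bounded
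       part of a lattice that has at most $|S|$ points per unit cube.
 \item \emph{Step 4}: A reduced basis of that lattice gives the GAP.
\end{itemize}

\subsection{Finding a Frame}

\begin{lemma}[Ruzsa's Covering Argument \cite{Ruz99}]\label{lem:cover}
Let $A$ be a nonempty finite subset of an abelian group with doubling at most
$\DC$, and let $S=A-A$. There is a set $X\subseteq S+S$ with $|X|\le\DC^5$ and
$S+S\subseteq S+X$.
\end{lemma}

\begin{proof}
Start with $X=\emptyset$. Scan the elements $y$ of $S+S$, and add $y$ to $X$
whenever $y\notin S+X$. At the end, $S+S\subseteq S+X$. No two distinct
elements of $X$ differ by an element of $A-A$, so the sets $y+A$ with $y\in X$
are pairwise disjoint. They all lie in $3A-2A$, and Fact~\ref{fact:pr} gives
$|X|\,|A|\le\DC^5|A|$.
\end{proof}

In particular, if $A\subseteq\Z$ and the vector $x$ lists the elements of $X$,
then $(A-A,x,1)$ is a frame.

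\subsection{Removing a Coordinate}

\begin{lemma}\label{lem:drop}
If a frame $(S,x,k)$ of dimension $d$ has a return, then there is a frame
$(S',x',57k)$ of dimension $d-1$ with $S\subseteq S'$ and $|S'|\le55k|S|$.
\end{lemma}

\begin{proof}
Let $c$ be a return and let $q=\norm{c}$. After permuting coordinates and
possibly negating $c$, we may assume $c_d=q$. Write
$I_\rho=\{rx_d: r\in\Z,\ |r|\le\rho\}$, and define
\[
   x'=(x_1,\dots,x_{d-1}),\qquad S'=S+I_q .
\]
Then $S\subseteq S'=-S'$ and $|S'|\le(2q+1)|S|\le55k|S|$.

Since $\ip{c}{x}\in S$, we have $qx_d\in S+B_q(x')$. Every integer of
magnitude at most $2q$ equals $aq+r$ for integers with $|a|\le2$ and
$|r|\le q/2$. As $0\in S=-S$, this shows that
$I_{2q}\subseteq 2S+I_{q/2}+B_{2q}(x')$. Therefore
\begin{align*}
  S'+S'=2S+I_{2q}
    &\subseteq 4S+I_{q/2}+B_{2q}(x')\\
    &\subseteq S+I_{q/2+3k}+B_{2q+3k}(x')
        &&\text{by \eqref{eq:iterate}}\\
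    &\subseteq S'+B_{57k}(x')
        &&\text{as } 6k\le q\le27k.\qedhere
\end{align*}
\end{proof}

\subsection{Lifting to a Lattice}

\begin{lemma}\label{lem:lattice}
Let $(S,x,k)$ be a frame of dimension $d\ge1$ with no return. There is a map
$\lambda:S\to[-k,k]^d$ such that $\ip{\lambda(s)}{x}=s$ for all $s\in S$, and
such that
\[
   \Lambda=\lambda(S)+\Z^d
\]
is a lattice containing $\Z^d$ with index at most $|S|$.
\end{lemma}

\begin{proof}
For each $s\in S$, use the frame property to choose $T(s)\in S$ and a
``digit'' $g(s)\in\Z^d$ with
\[
   2s=T(s)+\ip{g(s)}{x},\qquad\norm{g(s)}\le k.
\]
Let $T^j$ denote the $j$th iterate of $T$, and define
\begin{equation}\label{eq:lambda}
   \lambda(s)=\sum_{j\ge0}\frac{g(T^js)}{2^{j+1}}.
\end{equation}
Then $\norm{\lambda(s)}\le k$. Because $S$ is bounded, the following series
telescopes:
\[
   \ip{\lambda(s)}{x}
   =\sum_{j\ge0}\Bigl(\frac{T^js}{2^j}-\frac{T^{j+1}s}{2^{j+1}}\Bigr)=s.
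\]
Doubling shifts the digits in \eqref{eq:lambda}, so
\begin{equation}\label{eq:shift}
   2^j\lambda(s)\equiv\lambda(T^js)\pmod{\Z^d}\qquad\text{for all }j\ge0.
\end{equation}

We claim that $\Lambda$ is closed under addition. Given $s,t\in S$, write
$s+t=u+\ip{e}{x}$ with $u\in S$, $e\in\Z^d$ and $\norm{e}\le k$. It is enough
to show that the vector
\[
   \delta=\lambda(s)+\lambda(t)-\lambda(u)-e
\]
is zero. Note that $\ip{\delta}{x}=0$ and $\norm{\delta}\le4k$. If
$\delta\ne0$, choose $j\ge0$ with $11k\le\norm{2^j\delta}\le22k$.
By~\eqref{eq:shift}, there is an $e'\in\Z^d$ with
\begin{equation}\label{eq:defect}
   2^j\delta=\lambda(T^js)+\lambda(T^jt)-\lambda(T^ju)-e'.
\end{equation}
Taking the dot product with $x$ and using \eqref{eq:iterate} gives
\[
   \ip{e'}{x}=T^js+T^jt-T^ju\in3S\subseteq S+B_{2k}(x).
\]
Hence some $c\in\Z^d$ with $\norm{c-e'}\le2k$ has $\ip{c}{x}\in S$.
By~\eqref{eq:defect} we also have $\norm{e'+2^j\delta}\le3k$. So $c$ is within
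distance $5k$ of $-2^j\delta$, which gives $6k\le\norm{c}\le27k$. Thus $c$ is
a return, a contradiction, and the claim follows.

The image of $\Lambda$ in $\R^d/\Z^d$ is nonempty, is closed under addition,
and has $N\le|S|$ elements. It is therefore a subgroup of order $N$. So
$\Lambda$ is a group with $\Z^d\subseteq\Lambda\subseteq\frac1N\Z^d$, that is,
a lattice, and $\Z^d$ has index $N$ in it.
\end{proof}

\subsection{Finding a GAP from the Lattice}

\begin{lemma}\label{lem:box}
Let $\Lambda$ be a lattice containing $\Z^d$ with index $N$, let
$b_1,\dots,b_d$ be a basis as in Fact~\ref{fact:lll}, and let $k\ge1$. Put
$\rho=2^{d^2}k$ and $r_i=\lfloor\rho/\norm{b_i}_2\rfloor$. Then
\[
   \Lambda\cap[-k,k]^d\subseteq
   \Bigl\{\sum_i\ell_ib_i:\ell_i\in\Z,\ |\ell_i|\le r_i\Bigr\}
   \qquad\text{and}\qquad
   \prod_i(2r_i+1)\le(3\rho)^dN.
\]
\end{lemma}

\begin{proof}
Let $v=\sum_i\ell_ib_i\in\Lambda\cap[-k,k]^d$. By Cramer's rule and Hadamard's
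inequality,
\[
   |\ell_i|\le\frac{\norm{v}_2\prod_{j\ne i}\norm{b_j}_2}{\det\Lambda}
   \le\frac{k\sqrt d\cdot2^{d(d-1)/4}}{\norm{b_i}_2}
   \le\frac{\rho}{\norm{b_i}_2}.
\]
This proves the inclusion. The standard unit vectors lie in
$\Lambda\cap[-k,k]^d$ and span $\R^d$, so no $r_i$ is zero. Hence
$2r_i+1\le3\rho/\norm{b_i}_2$. Finally,
$\prod_i\norm{b_i}_2\ge\det\Lambda=1/N$ by Hadamard's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We may assume $n\ge2$. Let $K=\lfloor\DC^5\rfloor$.

\medskip\noindent\textbf{Construction.}
Start with the frame $(A-A,x,1)$ from Lemma~\ref{lem:cover}, and apply
Lemma~\ref{lem:drop} as long as there is a return. After at most $K$ rounds we
have a frame $(S,x,k)$ of dimension $d\le K$ with no return, where
\[
   A-A\subseteq S,\qquad k\le57^K,\qquad
   |S|\le(55\cdot57^K)^K\,\DC^2n=2^{O(K^2)}n.
\]
Here $d\ge1$, since a finite set of integers with a nonzero element is not
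closed under addition.

Apply Lemmas~\ref{lem:lattice} and~\ref{lem:box}, and let $y_i=\ip{b_i}{x}$.
Each $y_i$ is an integer, because $b_i\in\lambda(S)+\Z^d$. For $s\in S$ we
have $\lambda(s)=\sum_i\ell_ib_i$ with integers $|\ell_i|\le r_i$, and so
$s=\sum_i\ell_iy_i$. Fix any $a\in A$. Then
\[
   A\subseteq a+S\subseteq
   P:=\Bigl\{a+\sum_{i=1}^d\ell_iy_i:\ell_i\in\Z,\ |\ell_i|\le r_i\Bigr\}.
\]
To put $P$ in the required format, set $L_i=2r_i+1$ for $i\in[d]$, and add
$y_{d+1}=a-\sum_{i\le d}(r_i+1)y_i$ with $L_{d+1}=1$. The dimension is at most
$K+1$, and the volume is at most $(3\cdot2^{d^2}k)^d|S|=2^{O(K^3)}n$.

\medskip\noindent\textbf{Running time.}
The sets $A-A$ and $(A-A)+(A-A)$ have at most $\DC^4n$ elements.
Fact~\ref{fact:sumset}, with $\eta=n^{-\gamma}/2$, computes them within either
of the stated bounds. The remaining work is deterministic, involves numbers of
$O_\DC(\log U)$ bits, and takes time $O_\DC(n\log n)$, as we now check. We
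keep $S$ sorted, so that each membership test is a binary search.
\begin{itemize}
 \item \emph{The frame.} The scan in Lemma~\ref{lem:cover} makes at most $K$
   tests per element. Each later round looks for a return by making at most
   $(54k+1)^d$ tests, and then lists and sorts $S'$.
 \item \emph{The map $\lambda$.} We tabulate $T$ and $g$ with $(2k+1)^d$ tests
   per element of $S$. The first $O(\log(k|S|))$ terms of~\eqref{eq:lambda}
   give $\lambda(s)$ with error less than $1/(2|S|^2)$. Its coordinates have
   denominators dividing the index $N\le|S|$, so Fact~\ref{fact:cf} recovers
   them exactly. This takes time $O_\DC(\log n)$ per element.
 \item \emph{The basis.} Reducing the vectors $\lambda(s)$ modulo $1$ lists
   $\Lambda\cap[0,1)^d$. Add the standard unit vectors to the list. For each
   $i\in[d]$, among the listed vectors whose first $i-1$ coordinates vanish,
   pick one with the least positive $i$th coordinate. That coordinate is also
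   least among all such vectors of $\Lambda$, as one sees by reducing modulo
   $1$. So the chosen vectors form a triangular basis of $\Lambda$. From it,
   Fact~\ref{fact:lll} yields the $b_i$, and then the $r_i$ and $y_i$, in time
   $O_\DC(\polylog n)$.\qedhere
\end{itemize}
\end{proof}

\section{Integer Programming without Freiman's Theorem}\label{sec:ilp}

\begin{problem}[$\DC$-Binary ILP Feasibility]\leavevmode\\
\textbf{In:} A target $b\in\Z^m$ and a matrix $M\in\Z^{m\times n}$ whose
columns are distinct and form a set with doubling at most $\DC$.\\
\textbf{Out:} Some $z\in\{0,1\}^n$ with $Mz=b$, if one exists.
\end{problem}

It is well known that covering forces iterated sumsets to grow polynomially
(cf.~\cite[Chapter~2]{TV06}). That is all the dynamic program of \cite{RW24}
needs.

\begin{proof}[Proof of Theorem~\ref{thm:ilp}]
Assume $n\ge2$, and apply Lemma~\ref{lem:cover} to the set of columns
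$\{a_1,\dots,a_n\}\subseteq\Z^m$. Each column lies in $a_1+S$ and $0\in S$, so
a sum of $j\le n$ columns lies in
\[
   ja_1+nS\subseteq ja_1+S+(n-1)X.
\]
An element of $(n-1)X$ is determined by $|X|$ multiplicities between $0$ and
$n-1$. Hence the columns have at most $(n+1)\cdot n^2\cdot n^{\DC^5}$ distinct
subset sums. Compute the sets $W_0=\{0\}$ and $W_j=W_{j-1}\cup(W_{j-1}+a_j)$
for $j\in[n]$, removing duplicates by sorting and storing one witness for each
element. Then look for $b$ in $W_n$.
\end{proof}

\section{Subset Sum and Hyperplane-Constrained Programs}\label{sec:ss}

\begin{problem}[$\DC$-Subset Sum]\leavevmode\\
\textbf{In:} A set $Z$ of $n$ integers with doubling at most $\DC$, and
$t\in\Z$.\\
\textbf{Out:} A subset of $Z$ with sum $t$, if one exists.
\end{problem}

\begin{problem}[Hyperplane-Constrained Binary ILP (HBILP) Feasibility]
\leavevmode\\
\textbf{In:} A matrix $M\in\Z^{m\times n}$ with entries of magnitude at most
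$\Delta\ge1$, a vector $\sigma\in\Z^m$, and $t\in\Z$.\\
\textbf{Out:} Some $z\in\{0,1\}^n$ with $\ip{Mz}{\sigma}=t$, if one exists.
\end{problem}

Following \cite{RW24}, one reduction splits GAP coordinates into digits. The
other makes the items distinct and pads them with a translated progression.

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
\textbf{From Subset Sum to HBILP.}
Apply Theorem~\ref{thm:main} to $Z$, computing the two sumsets by brute force.
We obtain a GAP of dimension $D=O_\DC(1)$ and volume $V=O_\DC(n)$. Enumerate
it to find coordinates $(\ell_1,\dots,\ell_D)$ for each element of $Z$. Let
$\beta=\lceil V^{1/D}\rceil+1$, and write $\ell_i$ in base $\beta$ with
$1+\lfloor\log_\beta L_i\rfloor$ digits. Each element then has
$m\le D+\log_\beta V\le2D$ digits in all. Let these digits form its column in
$M$, and let $\sigma$ list the corresponding place values $\beta^jy_i$. This
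is an equivalent HBILP instance with $\Delta\le\beta\le3V^{1/D}$. Therefore
$\Delta^{O(m)}\le2^{O(D)}V^{O(1)}=O_\DC(\poly(n))$.

\medskip\noindent\textbf{From HBILP to Subset Sum.}
Let $w_j$ be the dot product of $\sigma$ with the $j$th column of $M$. We seek
$J\subseteq[n]$ with $\sum_{j\in J}w_j=t$. Put $R=(n+1)^2$ and
\[
   Z_0=\{Rw_j+j: j\in[n]\}\cup\{-j: j\in[n]\}.
\]
These $2n$ numbers are distinct modulo $R$. A subset of $Z_0$ that uses
indices $J$ from the first part and $J'$ from the second has sum
\[
   R\sum_{j\in J}w_j+\Bigl(\sum_{j\in J}j-\sum_{j\in J'}j\Bigr).
\]
The bracket has magnitude less than $R$, so if this sum is $Rt$, then $J$ is a
solution. Conversely, a solution $J$ gives the sum $Rt$ with $J'=J$.

It remains to make the doubling small. The set $Z_0$ lies in
\[
   Q=\{Rw+j: w\in B_\Delta(\sigma),\ j\in\Z,\ |j|\le n\}.
\]
Halving the range of each of the $m+1$ coefficients shows that $2^{m+1}$
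translates of $Q$ cover $Q+Q$. Let $H=1+R|t|+(2n+1)\max_{y\in Q}|y|$ and
$Z=Z_0\cup(H+Q)$. Any subset of $Z$ that meets $H+Q$ has sum greater than
$Rt$, so the new elements create no solutions. Since
$Z+Z\subseteq\{0,H,2H\}+Q+Q$ and $|Z|\ge|Q|$, the doubling of $Z$ is at most
$3\cdot2^{m+1}$. Also $|Z|\le2(2n+1)(2\Delta+1)^m$. The assumed Subset Sum
algorithm thus solves $(Z,Rt)$ in time $\Delta^{O(m)}\cdot O_m(\poly(n))$.
\end{proof}

\end{document}
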